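\documentclass[12pt]{amsart}

\title{Injective dimension of direct limits and the PGF global dimension of arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remarks}[Lemma]{Remarks}

\newcommand{\id}{\operatorname{id}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\silp}{\operatorname{silp}}
\newcommand{\spli}{\operatorname{spli}}
\newcommand{\sfli}{\operatorname{sfli}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Def}{{\tt Def}}
\newcommand{\pgf}{\operatorname{PGF-gl.dim}}
\newcommand{\ggl}{\operatorname{Ggl.dim}}

\begin{document}

\begin{abstract}
We prove that, over any ring, a bound on the injective dimension of the
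direct sums of modules in a class also bounds the injective dimension of
their direct limits. For direct sums of powers of a module $B$, the bound
extends to the whole definable closure of $B$. It follows that a ring $R$
has finite PGF (equivalently, Gorenstein) global dimension on both sides if
and only if the module $U=(R^{\kappa})^{(\kappa)}$, where
$\kappa=\max\{|R|,\aleph_0\}$, has finite injective dimension on both sides.
In particular, $\spli R=\id_RU$ for every commutative ring. No Noetherian,
coherence or cardinality hypothesis is needed. We leave open whether $U$ can
always be replaced by a free module.
\end{abstract}

\maketitle
\tableofcontents

\addtocounter{section}{-1}
\section{Introduction}

\noindent
Over a two-sided Noetherian ring $R$, a single module controls Gorenstein
homological algebra: if $R$ has finite injective dimension on both sides,
then all injective modules have finite projective dimension \cite{Iw}. For
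general rings, Gedrich and Gruenberg \cite{GG} introduced the supremum
$\silp R$ of the injective dimensions of projective modules and the supremum
$\spli R$ of the projective dimensions of injective modules, and asked whether
one of these can be finite without the other. Chen and Ding \cite{CD} have
constructed a ring with $\silp R=1$ and $\spli R=\infty$. The two-sided form of
the question, which includes the case of commutative rings, has remained open.

One half of it was settled by Dalezios and Emmanouil \cite{DE}, by means of
the dimension based on the projectively coresolved Gorenstein flat modules
(PGF-modules) of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}. If
$\spli$ is finite on both sides, then so are $\silp$ and the PGF global
dimension. In the other direction one starts from injective dimensions, and
the published results restrict the ring. Jensen \cite{J} treated commutative
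Noetherian rings, and \cite{E10,DE} treat $\aleph_0$-Noetherian rings. Later
work covers coherent rings \cite{WLHZ}, generalized or weakly coherent rings
(Wang--Yang and Chatzistavridis--Emmanouil; see the account in \cite{ZD}), and
$\aleph_1$-coherent rings \cite{DZ}.

The obstacle is the behaviour of injective dimension under direct limits. The
flat dimension of the injective right modules is measured by the injective
dimension of certain direct limits of powers of $R$. A direct limit has a
standard resolution by direct sums, but this resolution is infinite. It can be
replaced by a finite one if the index set has cardinality less than
$\aleph_{\omega}$, and in general it cannot. Our first result shows that this
does not matter.

\medskip
\noindent
{\bf Theorem A.} {\em Let $R$ be any ring and ${\mathcal C}$ a class of modules.
If all direct sums of modules in ${\mathcal C}$ have injective dimension
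$\leq n$, then so do all direct limits of modules in ${\mathcal C}$.}
\medskip

For the class of projective modules this is a theorem of Emmanouil and Talelli
\cite{ET}, which rests on the fact that flat modules then have finite
projective dimension. Nothing of that kind is available for a general class.
Instead, we show by transfinite induction that one particular Yoneda class,
defined by the standard resolution itself, is zero.

\medskip
\noindent
{\bf Theorem B.} {\em Let $B$ be a module over any ring and
$\mu=\max\{|B|,\aleph_0\}$. If all direct sums of copies of $B^{\mu}$ have
injective dimension $\leq n$, then so does every module in the definable
closure of $B$.}
\medskip

The closest earlier results concern cotorsion dimension: the definability of
$\Sigma$-cotorsion modules \cite{SS} and its higher-dimensional version
\cite{CEF}. There the test modules are flat, whereas here they are arbitrary.

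We apply Theorem B with $B=R$. Let $\kappa=\max\{|R|,\aleph_0\}$, let $U$ be the
direct sum of $\kappa$ copies of the left module $R^{\kappa}$, and put
\[ u(R)=\id_RU . \]

\medskip
\noindent
{\bf Theorem C.} {\em For any ring $R$, the injective right modules have flat
dimension $\leq u(R)$. The PGF global dimension is finite on both sides if and
only if $u(R)$ and $\silp R^{op}$ are finite. If $R\simeq R^{op}$, in
particular if $R$ is commutative, then}
\[ \pgf R=\spli R=u(R) . \]

This is a converse to the theorem of Dalezios and Emmanouil that holds for all
rings. It also gives the following form of Iwanaga's theorem: {\em a ring has
finite Gorenstein global dimension on both sides if and only if, on each side,
the regular module and all direct sums of injective modules have finite
injective dimension.}

We do not prove that $\silp R=\spli R$ for all commutative rings. By Theorem C,
that equality is equivalent to the assertion that $R^{(\kappa)}$ and
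$(R^{\kappa})^{(\kappa)}$ have the same injective dimension, and we have not
been able to decide this.

\medskip
\noindent
{\em Notations and terminology.}
Rings are associative with unit, and modules are left modules unless we say
otherwise. Right modules are regarded as modules over $R^{op}$. We write $M^X$
and $M^{(X)}$ for the product and the direct sum of copies of $M$ indexed by
$X$. The letter $\kappa$ always denotes $\max\{|R|,\aleph_0\}$. Direct limits are
taken over directed posets. A well-ordered ascending chain is continuous if
its term at any limit ordinal is the union of the preceding terms. A
$j$-cocycle on a chain complex $P$ with values in $N$ is a linear map
$c:P_j\to N$ with $c\partial=0$; it is a coboundary if $c=b\partial$ for some
$b:P_{j-1}\to N$. The resulting cohomology group is $H^j(P,N)$.

\section{Preliminary notions}

\noindent
This section fixes the background on global dimensions, direct limits and
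definable classes.

\medskip
\noindent
{\sc I.\ Homological invariants.}
We denote by $\sfli R$ the supremum of the flat dimensions of injective
modules. A PGF-module is a syzygy of an acyclic complex of projective modules
that stays acyclic after tensoring with any injective right module. The PGF
global dimension $\pgf R$ is the least $n$ such that all modules have a
resolution of length $n$ by PGF-modules. We shall use \cite[Theorem 5.1]{DE} in
the following form:
\begin{equation}\label{DE}
 \pgf R<\infty \quad\Longleftrightarrow\quad
 \spli R<\infty \ \mbox{ and } \ \sfli R^{op}<\infty .
\end{equation}
In that case, $\pgf R=\spli R=\silp R=\ggl R$, where $\ggl R$ is the Gorenstein
global dimension. The latter is finite precisely when both $\silp R$ and
$\spli R$ are finite; cf.\ \cite[\S 4]{E12}.

The modules of injective dimension $\leq n$ are closed under products, direct
summands and cokernels of monomorphisms. Hence, a module of finite projective
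dimension has injective dimension $\leq\silp R$. Dually, a module of finite
injective dimension has projective dimension $\leq\spli R$.

\begin{Lemma}\label{sums}
If $\id_RC^{(\kappa)}\leq n$, then $\id_RC^{(X)}\leq n$ for any set $X$.
\end{Lemma}

\begin{proof}
By Baer's criterion, it suffices to show that $\Ext^{n+1}_R(M,C^{(X)})=0$ for
$M$ cyclic. Such a module has a free resolution whose terms have rank
$\leq\kappa$. Any $(n+1)$-cocycle on this resolution takes its values in
$C^{(Y)}$ for some $Y\subseteq X$ with $|Y|\leq\kappa$. Since $C^{(Y)}$ is a
direct summand of $C^{(\kappa)}$, the cocycle is a coboundary.
\end{proof}

\noindent
{\sc II.\ The standard resolution of a direct limit.}
Let $(M_i,f_{ji})$ be a direct system indexed by a directed set $I$. For any
$J\subseteq I$ and $p\geq0$, we let
\[ S_p(J)=\bigoplus_{i_0\leq\cdots\leq i_p\ \mathrm{in}\ J}M_{i_0} \]
and write $x[i_0,\ldots,i_p]$ for the element $x\in M_{i_0}$ in the indicated
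summand. The differential is given by
\[ d\,x[i_0,\ldots,i_p]=f_{i_1i_0}(x)[i_1,\ldots,i_p]+
   \sum_{k=1}^p(-1)^kx[i_0,\ldots,\widehat{i_k},\ldots,i_p] . \]
Then, $S(J)$ is a subcomplex of $S(I)$. We put $Z_p(J)=dS_p(J)$ for $p\geq1$.

If $J$ has a greatest element $m$, the augmented complex $S(J)\to M_m$ is
contractible. A contraction sends $x\in M_m$ to $x[m]$ and $x[i_0,\ldots,i_p]$
to $(-1)^{p+1}x[i_0,\ldots,i_p,m]$. If $J$ is directed, then $S(J)$ is the
directed union of the complexes $S(J_{\leq m})$, where $m\in J$ and
$J_{\leq m}=\{j\in J:j\leq m\}$. Hence, for any directed $J$:

(a) $S(J)$ is a resolution of $\varinjlim_{j\in J}M_j$;

(b) $Z_p(J)$ is the direct limit, over $m\in J$, of the modules
$Z_p(J_{\leq m})$, and each of these is a direct summand of a direct sum of
modules $M_j$.

We also need Iwamura's lemma: an infinite directed set is the union of a
continuous chain of directed subsets of smaller cardinality
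\cite[Lemma 1.6]{AR}.

\medskip
\noindent
{\sc III.\ Definable classes and character modules.}
A pp-formula $\varphi$ is given by two finite matrices $A,A'$ over $R$. It
assigns to a module $M$ the group
\[ \varphi(M)=\{x\in M^k: Ax=A'y \mbox{ for some } y\in M^l\} . \]
The definable closure $\Def(B)$ of a module $B$ consists of the modules $D$
such that $\varphi(D)\subseteq\psi(D)$ whenever $\varphi(B)\subseteq\psi(B)$. It
is the smallest class containing $B$ that is closed under products, direct
limits and pure submodules \cite[\S 3.4]{P}. In particular, it is closed under
direct sums and direct summands.

Let $M^+=\Hom_{\mathbb Z}(M,{\mathbb Q}/{\mathbb Z})$ be the character module of
$M$. The flat dimension of $M$ equals the injective dimension of $M^+$, and the
canonical map $M\to M^{++}$ is a pure monomorphism. The functor
$M\mapsto M^{++}$ is exact on abelian groups, so
$\varphi(M^{++})=\varphi(M)^{++}$ for all $\varphi$. Therefore, $\Def(B)$ is
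closed under double character modules.

\section{The injective dimension of direct limits}

\noindent
In this section, we prove Theorem A. We begin with a variant of Eklof's lemma
\cite{Ek}, in which the coefficient module is allowed to grow along the
filtration.

\begin{Lemma}\label{eklof}
Let $(P^{\alpha})_{\alpha\leq\lambda}$ be a continuous chain of complexes with
$P^0=0$, such that each inclusion $P^{\alpha}\subseteq P^{\alpha+1}$ splits in
every degree. Let $(N^{\alpha})_{\alpha\leq\lambda}$ be an ascending chain of
modules, such that
\[ H^j(P^{\alpha+1}/P^{\alpha},N^{\alpha+1})=0 \quad
   \mbox{for all } \alpha<\lambda . \]
If $c:P^{\lambda}_j\to N^{\lambda}$ is a cocycle with
$c(P^{\alpha}_j)\subseteq N^{\alpha}$ for all $\alpha$, then $c$ is a coboundary.
\end{Lemma}

\begin{proof}
We construct maps $b^{\alpha}:P^{\alpha}_{j-1}\to N^{\alpha}$, each extending the
preceding ones, such that $b^{\alpha}\partial=c$ on $P^{\alpha}_j$. We let
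$b^0=0$ and take unions at limit ordinals.

Given $b^{\alpha}$, extend it to a linear map
$b':P^{\alpha+1}_{j-1}\to N^{\alpha+1}$, using the splitting. The cocycle
$c-b'\partial:P^{\alpha+1}_j\to N^{\alpha+1}$ vanishes on $P^{\alpha}_j$, so it is
a cocycle on $P^{\alpha+1}/P^{\alpha}$. By hypothesis, it equals $h\partial$ for
some $h:P^{\alpha+1}_{j-1}\to N^{\alpha+1}$ that vanishes on $P^{\alpha}_{j-1}$.
We put $b^{\alpha+1}=b'+h$. Finally, $c=b^{\lambda}\partial$.
\end{proof}

\begin{Proposition}\label{yoneda}
Let $\lambda$ be a limit ordinal and consider a continuous chain of exact
complexes
\[ X^{\alpha}:\quad \cdots\longrightarrow X_1^{\alpha}\longrightarrow
   X_0^{\alpha}\longrightarrow A^{\alpha}\longrightarrow0 ,
   \qquad \alpha\leq\lambda , \]
with $X^0=0$. Let $N^{\alpha}$ be the image of
$X^{\alpha}_{n+1}\to X^{\alpha}_n$. If $\id_RN^{\alpha}\leq n$ for all
$\alpha<\lambda$, then the exact sequence
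\[ 0\longrightarrow N^{\lambda}\longrightarrow X_n^{\lambda}\longrightarrow
   \cdots\longrightarrow X_0^{\lambda}\longrightarrow A^{\lambda}
   \longrightarrow0 \]
represents zero in $\Ext^{n+1}_R(A^{\lambda},N^{\lambda})$.
\end{Proposition}

\begin{proof}
We first construct a continuous chain of projective resolutions
$P^{\alpha}\to A^{\alpha}$ and chain maps $f^{\alpha}:P^{\alpha}\to X^{\alpha}$ over
the identity of $A^{\alpha}$, each extending the preceding ones. We start with
$P^0=0$.

Given $P^{\alpha}$, choose a projective resolution $Q^{\alpha}$ of
$A^{\alpha+1}/A^{\alpha}$. The horseshoe lemma provides a projective resolution
$P^{\alpha+1}$ of $A^{\alpha+1}$ that contains $P^{\alpha}$, with quotient
$Q^{\alpha}$. In each degree, $P^{\alpha+1}_k=P^{\alpha}_k\oplus Q^{\alpha}_k$.
Since $Q^{\alpha}_k$ is projective and $X^{\alpha+1}$ is exact, $f^{\alpha}$
extends, one degree at a time, to a chain map $f^{\alpha+1}$. At a limit ordinal
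$\delta$, we take unions. The resulting complex resolves $A^{\delta}$, and its
terms $\bigoplus_{\alpha<\delta}Q^{\alpha}_k$ are projective.

The class in question is represented, up to sign, by the cocycle
\[ c=f^{\lambda}_n\partial=df^{\lambda}_{n+1}:
   P^{\lambda}_{n+1}\longrightarrow N^{\lambda} , \]
which maps $P^{\alpha}_{n+1}$ into $N^{\alpha}$ for all $\alpha$. If
$\alpha<\lambda$, then $\alpha+1<\lambda$ and hence
\[ H^{n+1}(P^{\alpha+1}/P^{\alpha},N^{\alpha+1})=
   \Ext^{n+1}_R(A^{\alpha+1}/A^{\alpha},N^{\alpha+1})=0 . \]
By Lemma \ref{eklof}, $c$ is a coboundary.
\end{proof}

\begin{Theorem}\label{limits}
Let ${\mathcal C}$ be a class of modules, such that all direct sums of modules
in ${\mathcal C}$ have injective dimension $\leq n$. Then, all direct limits of
modules in ${\mathcal C}$ have injective dimension $\leq n$.
\end{Theorem}

\begin{proof}
After enlarging ${\mathcal C}$, we may assume that it is closed under direct sums
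and direct summands. We prove the assertion by induction on the cardinality of
the index set $I$, simultaneously for all direct systems in ${\mathcal C}$. A
finite directed set has a greatest element, so we may assume that $I$ is
infinite.

Let $M$ be the direct limit of a system in ${\mathcal C}$ indexed by $I$. By
Iwamura's lemma, there is a continuous chain $(I_{\alpha})_{\alpha\leq\lambda}$
with $\lambda$ a limit ordinal, $I_0=\emptyset$ and $I_{\lambda}=I$, such that
$I_{\alpha}$ is directed and $|I_{\alpha}|<|I|$ for $0<\alpha<\lambda$. By
\S 1.II(a), we obtain a continuous chain of exact complexes
\[ \cdots\longrightarrow S_2(I_{\alpha})\longrightarrow S_1(I_{\alpha})
   \longrightarrow Z_1(I_{\alpha})\longrightarrow0 . \]
We end these complexes at $Z_1$, rather than at the direct limit, so that all
the transition maps are inclusions.

Let $0<\alpha<\lambda$. By \S 1.II(b), the module $Z_{n+2}(I_{\alpha})$ is a
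direct limit of modules in ${\mathcal C}$, indexed by $I_{\alpha}$. The induction
hypothesis therefore gives $\id_RZ_{n+2}(I_{\alpha})\leq n$. Write $S_p=S_p(I)$
and $Z_p=Z_p(I)$. Proposition \ref{yoneda} shows that the class
$\xi\in\Ext^{n+1}_R(Z_1,Z_{n+2})$ of the exact sequence
\[ 0\longrightarrow Z_{n+2}\longrightarrow S_{n+1}\longrightarrow\cdots
   \longrightarrow S_1\longrightarrow Z_1\longrightarrow0 \]
is zero.

Now let $L$ be any module. Since $S_p\in{\mathcal C}$, the short exact sequences
$0\to Z_{p+1}\to S_p\to Z_p\to0$ induce injective connecting maps
\[ \Ext^{n+p}_R(L,Z_p)\longrightarrow\Ext^{n+p+1}_R(L,Z_{p+1}) ,
   \qquad 1\leq p\leq n+1 . \]
Their composite is, up to sign, the Yoneda product with $\xi=0$. Hence,
$\Ext^{n+1}_R(L,Z_1)=0$ and so $\id_RZ_1\leq n$. As $S_0\in{\mathcal C}$ and
$M=S_0/Z_1$, it follows that $\id_RM\leq n$.
\end{proof}

The following consequence is known \cite{ET}. We need it in Section 4, and it
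takes only a few lines to derive.

\begin{Corollary}\label{flat}
If $\silp R\leq n$ and $M$ has finite flat dimension, then $\id_RM\leq n$ and
$\pd_RM\leq n$.
\end{Corollary}

\begin{proof}
Flat modules are direct limits of free modules, so they have injective
dimension $\leq n$ by Theorem \ref{limits}. Taking cokernels, the same holds for
all modules of finite flat dimension. This applies to $M$ and to its syzygy
$\Omega_{n+1}M$ in a projective resolution. Hence,
\[ \Ext^1_R(\Omega_nM,\Omega_{n+1}M)=\Ext^{n+1}_R(M,\Omega_{n+1}M)=0 \]
and $\Omega_nM$ is projective.
\end{proof}

\begin{Remarks}
(i) The proof of Theorem \ref{limits} uses the vanishing of $\Ext^{n+1}$ for
test modules that are built from the direct system itself. The analogous
statement for a single test complex is false. Indeed, Zhang \cite{Z} has
constructed a commutative coherent ring with a Gorenstein projective module
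that is not Gorenstein flat. Its complete resolution $P$ is such that
$\Hom_R(P,F)$ is acyclic for all free modules $F$, but $E\otimes_RP$ is not
acyclic for some injective $E$. Then, $\Hom_R(P,E^+)$ is not acyclic, even
though $E^+$ is flat and hence a direct limit of free modules.

(ii) The hypothesis on direct sums is necessary, since a direct sum is a
direct limit of finite direct sums.
\end{Remarks}

\section{Passing to the definable closure}

\noindent
In this section, we prove Theorem B. Theorem \ref{limits} will be applied to a
direct limit that carries a universal cocycle. Writing this cocycle as a
coboundary yields a rule for trivializing all $B$-valued cocycles. The rule is
not linear, but each of its values depends on only finitely many values of the
cocycle.

Let $P$ be a complex of free modules with fixed bases and $P_i=0$ for $i<0$. We
call a subcomplex {\em based} if it is spanned by basis elements, and
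{\em finite} if it is spanned by finitely many of them. Every basis element
lies in a finite subcomplex, and sums of based subcomplexes are based. We write
$Z^j(F,B)$ for the set of $j$-cocycles on $F$ with values in $B$.

\begin{Proposition}\label{definable}
Let $P$ be as above, $j\geq1$, $B$ a module and $\mu=\max\{|B|,\aleph_0\}$.
Assume that $H^j(P,G)=0$ whenever $G$ is a direct limit of modules of the form
$B^Y$ with $|Y|\leq\mu$. Then, $H^j(P,D)=0$ for all $D\in\Def(B)$.
\end{Proposition}

\begin{proof}
{\em Step 1: the universal cocycle.}
For any finite subcomplex $F$, consider the module $B^{Z^j(F,B)}$ of all
functions $Z^j(F,B)\to B$, and note that $|Z^j(F,B)|\leq\mu$. If $F\subseteq F'$,
then restriction of cocycles induces a linear map
$B^{Z^j(F,B)}\to B^{Z^j(F',B)}$. Let
\[ G=\varinjlim_F B^{Z^j(F,B)} . \]
We define $e:P_j\to G$ by sending $p\in F_j$ to the class of the function
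$c\mapsto c(p)$. This map is well defined and linear. It is a cocycle, since
any $q\in P_{j+1}$ lies in a finite subcomplex $F$ and $c(\partial q)=0$ for all
$c\in Z^j(F,B)$. By assumption, $e=s\partial$ for some $s:P_{j-1}\to G$.

For each basis element $\tau$ of $P_{j-1}$, choose a finite subcomplex $F(\tau)$
and a function $s_{\tau}:Z^j(F(\tau),B)\to B$ that represents $s(\tau)$. Let
$\sigma$ be a basis element of $P_j$ and write
$\partial\sigma=\sum r_{\tau}\tau$, with $r_{\tau}\neq0$. The equality
$e(\sigma)=s(\partial\sigma)$ holds at some stage of the direct system. Thus,
there is a finite subcomplex $F(\sigma)$, containing $\sigma$ and $F(\tau)$ for
all $\tau$ in this sum, such that
\begin{equation}\label{rule}
 c(\sigma)=\sum r_{\tau}\,s_{\tau}\bigl(c|_{F(\tau)}\bigr)
 \quad\mbox{for all } c\in Z^j(F(\sigma),B) .
\end{equation}
Taking $c=0$, we see that (\ref{rule}) remains true if each $s_{\tau}$ is
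replaced by $s_{\tau}-s_{\tau}(0)$. We may therefore assume that
$s_{\tau}(0)=0$ for all $\tau$.

\smallskip
{\em Step 2: reduction to countable complexes.}
Call a based subcomplex {\em closed} if it contains $F(\rho)$ for each of its
basis elements $\rho$ of degree $j-1$ or $j$. Sums of closed subcomplexes are
closed, and every basis element lies in a closed subcomplex with a countable
basis. Hence, $P$ is the union of a continuous chain of closed subcomplexes,
starting at $0$, whose successive quotients have countable bases.

Let $Q=P''/P'$ be one of these quotients. By Lemma \ref{eklof}, applied with a
constant coefficient module, it suffices to prove that $H^j(Q,D)=0$ for
$D\in\Def(B)$. We identify the basis of $Q$ with the set of basis elements of
$P''$ that are not in $P'$.

\smallskip
{\em Step 3: a finitary property of $Q$.}
Let $S$ and $T$ be finite sets of basis elements of $Q_{j-1}$ and $Q_j$
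respectively. Consider the finite subcomplex
\[ \widetilde F=\sum_{\tau\in S}F(\tau)+\sum_{\sigma\in T}F(\sigma)\subseteq P'' . \]
Let $F_{S,T}$ be its image in $Q$, and put $F_S=F_{S,\emptyset}$. We claim that
every $D\in\Def(B)$ has the following property.

\smallskip
\begin{itemize}
\item[$(*)$] If $c\in Z^j(F_{S,T},D)$ vanishes on $(F_S)_j$, then there is a
linear map $b:Q_{j-1}\to D$ that vanishes on $S$ and satisfies
$b(\partial\sigma)=c(\sigma)$ for all $\sigma\in T$.
\end{itemize}
\smallskip

\noindent
The hypothesis in $(*)$ is a finite system of homogeneous linear equations in
the values of $c$. The conclusion asserts the solvability of a finite linear
system, whose unknowns are the values of $b$ on the basis elements that occur
in $S$ or in $\partial T$. So $(*)$ is an inclusion
$\varphi(D)\subseteq\psi(D)$ for two pp-formulas, and it suffices to verify it
for $D=B$.

Let $c\in Z^j(F_{S,T},B)$ vanish on $(F_S)_j$. Its pullback $\widetilde c$ is a
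cocycle on $\widetilde F$ that vanishes on $\widetilde F_j\cap P'_j$. For a basis
element $\tau$ of $P''_{j-1}$, we put
$b(\tau)=s_{\tau}(\widetilde c|_{F(\tau)})$ if $F(\tau)\subseteq\widetilde F$, and
$b(\tau)=0$ otherwise. If $\tau\in P'$, then $F(\tau)\subseteq P'$ because $P'$ is
closed. Since $s_{\tau}(0)=0$, it follows that $b(\tau)=0$. Hence, $b$ descends to
$Q_{j-1}$. If $\tau\in S$, then $\widetilde c|_{F(\tau)}=0$ and again $b(\tau)=0$.
Finally, (\ref{rule}) shows that $b(\partial\sigma)=c(\sigma)$ for $\sigma\in T$.
This proves $(*)$.

\smallskip
{\em Step 4: successive approximation.}
Exhaust the bases of $Q_{j-1}$ and $Q_j$ by finite sets
\[ \emptyset=S_0\subseteq S_1\subseteq\cdots \quad\mbox{and}\quad
   \emptyset=T_0\subseteq T_1\subseteq\cdots , \]
such that $T_l$ contains the basis of $(F_{S_l})_j$ for all $l$. Let
$D\in\Def(B)$ and let $c_0:Q_j\to D$ be a cocycle. Suppose that we have a
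cocycle $c_l$ that vanishes on $T_l$. Then, $(*)$ for $S=S_l$ and $T=T_{l+1}$
provides a map $b_l:Q_{j-1}\to D$ that vanishes on $S_l$, such that
$c_{l+1}=c_l-b_l\partial$ vanishes on $T_{l+1}$. The sum $b=\sum_lb_l$ is finite on
each basis element, and $b\partial=c_0$. Hence, $H^j(Q,D)=0$.
\end{proof}

\begin{Theorem}\label{main}
Let $B$ be a module and $\mu=\max\{|B|,\aleph_0\}$. If
$\id_R(B^{\mu})^{(\kappa)}\leq n$, then every $D\in\Def(B)$ satisfies
\[ \id_RD\leq n \quad\mbox{and}\quad \fd_{R^{op}}D^+\leq n . \]
\end{Theorem}

\begin{proof}
Let ${\mathcal C}$ be the class of modules $B^Y$ with $|Y|\leq\mu$. These are
direct summands of $B^{\mu}$, so all direct sums of modules in ${\mathcal C}$
have injective dimension $\leq n$ by Lemma \ref{sums}. By Theorem \ref{limits},
the same is true for all direct limits of modules in ${\mathcal C}$.

We may therefore apply Proposition \ref{definable}, with $j=n+1$, to a free
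resolution of an arbitrary module $M$. It gives $\Ext^{n+1}_R(M,D)=0$ for all
$D\in\Def(B)$, which is the first inequality. Since $D^{++}\in\Def(B)$, we also
have $\fd_{R^{op}}D^+=\id_RD^{++}\leq n$.
\end{proof}

Recall that $u(R)$ is the injective dimension of the left module
$U=(R^{\kappa})^{(\kappa)}$.

\begin{Corollary}\label{u}
For any ring $R$, we have
\[ u(R)=\sup\{\id_RD:D\in\Def(R)\}\geq\max\{\silp R,\sfli R^{op}\} . \]
\end{Corollary}

\begin{proof}
The equality follows from Theorem \ref{main}, since $U\in\Def(R)$. Projective
modules belong to $\Def(R)$, so $\silp R\leq u(R)$. Any injective right module is
a direct summand of $(R^+)^X=(R^{(X)})^+$ for some set $X$. By Theorem
\ref{main}, the latter has flat dimension $\leq u(R)$.
\end{proof}

\begin{Corollary}
If $u(R)<\infty$, then all syzygies of acyclic complexes of projective modules
are PGF-modules. In particular, the Gorenstein projective modules are precisely
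the PGF-modules, and they are Gorenstein flat.
\end{Corollary}

\begin{proof}
An acyclic complex of projective modules stays acyclic after tensoring with a
right module of finite flat dimension. By Corollary \ref{u}, this includes all
injective right modules. For the last assertion, recall that PGF-modules are
Gorenstein projective \cite[Theorem 4.4]{SS}.
\end{proof}

Left Noetherian rings are those over which direct sums of injective modules
are injective. Left coherent rings are those over which products of flat right
modules are flat. The next result is a higher-dimensional version of the
implication from the first property to the second. In the terminology of
\cite{C}, its conclusion says that $R$ is left weak coherent.

\begin{Corollary}
If all direct sums of injective modules have injective dimension $\leq n$, then
all products of flat right modules have flat dimension $\leq n$.
\end{Corollary}

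\begin{proof}
Let $B$ be an injective cogenerator. Its powers are injective, so Theorem
\ref{main} applies, and $\Def(B)$ contains all injective modules. If $(F_x)_x$ is
a family of flat right modules, then $D=\bigoplus_xF_x^+$ belongs to $\Def(B)$.
The product $\prod_xF_x$ is a pure submodule of $\prod_xF_x^{++}=D^+$, so its flat
dimension is at most $\fd_{R^{op}}D^+\leq n$.
\end{proof}

\section{The finiteness of the PGF global dimension}

\noindent
We now characterize the rings of finite PGF global dimension in terms of
injective dimensions alone, and complete the proof of Theorem C.

\begin{Lemma}\label{converse}
If $\silp R$ and $\spli R$ are finite, then $u(R)=\silp R$ and
$\pgf R=\ggl R=u(R)$.
\end{Lemma}

\begin{proof}
The product $R^{\kappa}$ has finite injective dimension, and hence finite
projective dimension. So $U$ has finite projective dimension and therefore
$u(R)\leq\silp R$. Corollary \ref{u} gives the reverse inequality, and also
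shows that $\sfli R^{op}<\infty$. The remaining assertion follows from
(\ref{DE}).
\end{proof}

\begin{Theorem}\label{gorenstein}
The following conditions are equivalent for any ring $R$:

(i) $\pgf R$ and $\pgf R^{op}$ are finite,

(ii) $\spli R$ and $\spli R^{op}$ are finite,

(iii) $u(R)$ and $u(R^{op})$ are finite,

(iv) $u(R)$ and $\silp R^{op}$ are finite.
\newline
If these conditions hold, then
\[ \pgf R=\ggl R=\spli R=\silp R=u(R) , \]
and likewise for $R^{op}$.
\end{Theorem}

\begin{proof}
(i)$\leftrightarrow$(ii): This is due to Dalezios and Emmanouil. It follows from
(\ref{DE}), since $\sfli\leq\spli$ on each side.

(i)$\rightarrow$(iii): Condition (i) implies that $\silp$ and $\spli$ are finite
on both sides. Lemma \ref{converse} then gives (iii), as well as the final
equalities.

(iii)$\rightarrow$(iv): We have $\silp R^{op}\leq u(R^{op})$ by Corollary \ref{u}.

(iv)$\rightarrow$(ii): By Corollary \ref{u}, the injective right modules have
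finite flat dimension. Applying Corollary \ref{flat} to $R^{op}$, we get
$\spli R^{op}\leq\silp R^{op}<\infty$. Lemma \ref{converse}, applied to $R^{op}$,
now shows that $u(R^{op})<\infty$. Hence, the injective left modules have finite
flat dimension, by Corollary \ref{u} for $R^{op}$. Since
$\silp R\leq u(R)<\infty$, Corollary \ref{flat} yields
$\spli R\leq\silp R<\infty$.
\end{proof}

\begin{Corollary}\label{symmetric}
If $R$ is isomorphic with $R^{op}$, then
\[ \pgf R=\ggl R=\spli R=\id_R(R^{\kappa})^{(\kappa)} , \]
whether these invariants are finite or not. This applies to all commutative
rings, and to all group algebras over commutative rings.
\end{Corollary}

\begin{proof}
Each of the four invariants takes the same value for $R$ and $R^{op}$. If one
of them is finite, then one of the conditions (i), (ii), (iii) of Theorem
\ref{gorenstein} holds, and so all four are equal.
\end{proof}

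Over a two-sided Noetherian ring, the condition on direct sums in the next
statement is automatic. In that case, one recovers Iwanaga's theorem.

\begin{Corollary}
A ring $R$ has finite Gorenstein global dimension on both sides if and only if,
on each side, the regular module and all direct sums of injective modules have
finite injective dimension.
\end{Corollary}

\begin{proof}
If $\ggl R$ is finite, then $\id_RR\leq\silp R<\infty$. Moreover, a direct sum of
injective modules has projective dimension $\leq\spli R$, and hence finite
injective dimension. The same holds on the right.

Conversely, the module $R^{\kappa}$ has a finite injective resolution, because
$\id_RR<\infty$. The direct sum of $\kappa$ copies of this resolution is a finite
coresolution of $U$ by modules of finite injective dimension. Thus,
$u(R)<\infty$ and, by symmetry, $u(R^{op})<\infty$. Theorem \ref{gorenstein}
completes the proof.
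\end{proof}

\begin{Remarks}
(i) If the left module $R^{\kappa}$ has finite flat dimension, then so does $U$.
Corollaries \ref{flat} and \ref{u} then give $u(R)=\silp R$. For such a ring,
Theorem \ref{gorenstein} says that $\silp$ is finite on both sides if and only if
$\spli$ is. This includes the results for coherent and weakly coherent rings
mentioned in the Introduction.

(ii) By Lemma \ref{sums}, we have $\silp R=\id_RR^{(\kappa)}$. Hence, for a
commutative ring, the Gedrich--Gruenberg equality $\silp R=\spli R$ holds if
and only if
\[ \id_RR^{(\kappa)}=\id_R(R^{\kappa})^{(\kappa)} . \]
Products of direct sums of copies of $R$ have injective dimension
$\leq\silp R$. Once direct sums of products are controlled, Theorem \ref{main}
takes care of all further products, direct limits and pure submodules. The one
step that we leave open is the passage from direct sums of copies of $R$ to
direct sums of copies of $R^{\kappa}$.
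\end{Remarks}

\end{document}
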